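\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Skel}{Skel}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\X}{\mathbf X}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\br}{\mathbf r}
\newcommand{\Kz}{K^\circ}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{Buchberger's criterion over Tate algebras by a choice of pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gröbner bases over Tate algebras were introduced by Caruso, Vaccon and
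Verron, whose algorithms rest on an analogue of Buchberger's criterion. We
give a short, self-contained proof of this criterion, for Tate algebras and
for their rings of integers. We keep one multiple of a generator for each
leading exponent, and show by a single induction that these multiples span
the ideal at any given precision. No cancellation lemma and no minimal
decomposition is needed. The same induction proves the correctness of
Buchberger's algorithm at finite precision.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Tate~\cite{Tate}, $p$-adic analytic spaces have been
described locally by ideals in algebras of convergent power series. To
compute with such spaces, one has to compute with these ideals. Caruso,
Vaccon and Verron~\cite{CVV19} made this possible by developing Gröbner
bases over Tate algebras. Their main theorem \cite[Theorem~3.7]{CVV19}
extends the criterion of Buchberger~\cite{Bu65}: a generating family is a
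Gröbner basis exactly when its S-polynomials reduce to zero. They deduce
from it that, in the integral case, a computation at sufficient finite
precision approximates a true Gröbner basis \cite[Theorem~3.8]{CVV19}.

The difficulty in the criterion is that leading terms may cancel in a sum
$f=\sum q_ih_i$. The usual remedy is to repair the sum. One picks a
decomposition of $f$ whose largest summand is as small as possible, isolates
the top summands, turns them into S-polynomials by a telescoping identity,
and assembles a better decomposition. Over a Tate algebra there is a further
summand to control, because the top coefficients need only cancel to first
order.

In this article, we never repair a decomposition. Call \emph{row} the product
of a generator by a term. For each leading exponent we select one row, the
\emph{pivot}. Leading terms cannot cancel in a linear combination of pivots,
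even partially, so it is enough to show that the pivots span all the rows at
a given precision. A smallest row outside their span would differ from a
scalar multiple of its pivot by a term times an S-polynomial, hence by a sum
of smaller rows, which is absurd. Since this argument takes place at a fixed
precision, it proves both theorems quoted above, and the second one no longer
requires a comparison of minimal Gröbner bases.

\medskip

\noindent
{\it Related works.}
The proof in~\cite{CVV19} follows the textbook pattern of
\cite[Chapter~2, \S6]{CLO}. Its cancellation lemma is stated without proof; a
variant is proved in \cite[Lemma~5.1]{CVV22}, where the same pattern is used
again. The closest short argument that we know is that of Lairez
\cite[\S2.2]{La24}, for vector spaces with a well-ordered basis, a setting
which excludes Tate algebras. It avoids telescoping, but it still rewrites a
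decomposition, chosen to minimize first the largest monomial and then the
number of summands reaching it. Schreyer's method for syzygies
(see~\cite{CCM26} for formal power series) also leads to sums without
cancellation, at the cost of a second order and of a division in a free
module.

Our ingredients have well-known ancestors. Condition $(C_N)$ below is a
truncated form of condition~B6 of~\cite{La24} and of Bergman's resolvability
relative to an order~\cite{Be78}. The selection of one reducer per monomial
appears in Hironaka's division~\cite{Hi64}, in staggered linear
bases~\cite{GM86} and in the F4 algorithm~\cite{F99}, and the analogy with
echelon forms is explicit in~\cite{La24}. We claim none of these ideas. Our
contribution is to make the selection first and to run the induction on
single rows, at finite precision.

\medskip

\noindent
{\it Structure of the article.}
The definitions and the elementary properties of the term order are gathered
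in \S\ref{sec:Tate}. In \S\ref{sec:algo}, we recall the division algorithm,
carry out the induction (Proposition~\ref{prop:pivots}) and obtain the
criterion (Theorem~\ref{theo:criterion}). We then turn to finite precision
and to general log-radii. The only outside result we use is Dickson's lemma,
and Theorem~\ref{theo:criterion} does not depend on it.

\medskip

\noindent
{\it Notations.}
We set $\NN=\{0,1,2,\dots\}$, $\X=(X_1,\dots,X_n)$ and
$\X^\bi=X_1^{i_1}\cdots X_n^{i_n}$ for $\bi\in\NN^n$. A finite sum is allowed
to be empty.

\section{Gröbner bases over Tate algebras}
\label{sec:Tate}

The definitions in this section are those of~\cite{CVV19}. Let $K$ be a
complete discretely valued field, with $\val(K^\times)=\ZZ$, ring of integers
$\Kz$ and uniformizer $\pi$.

\subsection{Tate algebras}

Fix a tuple $\br\in\QQ^n$ of \emph{log-radii}, with common denominator $D$.
A \emph{term} is a product $a\X^\bi$ with $a\in K^\times$. Its exponent is
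$\bi$ and its valuation is
$\val(a\X^\bi)=\val(a)-\br\cdot\bi\in\frac1D\ZZ$.

\begin{deftn}
The \emph{Tate algebra} $K\{\X;\br\}$ consists of the power series having
only finitely many terms of valuation below any given bound. The valuation
of a series is the least valuation of its terms, and $\val(0)=+\infty$. The
series of nonnegative valuation form the \emph{integral Tate algebra}
$K\{\X;\br\}^\circ$. We omit $\br$ when it is zero.
\end{deftn}

We treat both rings together: from now on, $(A,R)$ is either
$(K\{\X;\br\},K)$ or $(K\{\X;\br\}^\circ,\Kz)$. For $N\in\QQ$, the series
which are negligible at precision $N$ form the additive group
\[ A_N=\{f\in A : \val(f)\geq N\}. \]

\subsection{About terms}

Let $T$ be the monoid of the terms lying in $A$. Divisibility of terms always
refers to $T$. Fix a monomial order $\leq_\omega$, that is, a well-order on
$\NN^n$ compatible with addition.

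\begin{deftn}
For terms $t,t'$ of exponents $\bi,\bj$, we write $t\leq t'$ if
$\val(t)>\val(t')$, or if $\val(t)=\val(t')$ and $\bi\leq_\omega\bj$. The
\emph{leading term} $\LT(f)$ of a nonzero series $f$ is its greatest term.
\end{deftn}

We compare series through their leading terms, and put $0$ strictly below all
the other series. This is a total preorder on $A$. We write $f\sim g$ when
$f\leq g\leq f$. For nonzero series, this means that $\LT(f)$ and $\LT(g)$
differ by a unit of $\Kz$.

\begin{lem}
\label{lem:order}
Let $f,g\in A$ with $f\neq0$, and let $t\in T$.

\noindent
(1)~We have $\LT(tf)=t\LT(f)$, and multiplication by $t$ preserves $\leq$ and
$<$.

\noindent
(2)~We have $f\pm g\leq\max(f,g)$. If $g<f$, then $f+g\sim f$. If $f$ and $g$
have the same leading term, then $f-g<f$.

\noindent
(3)~Every nonempty subset of $A\setminus A_N$ has a smallest element.
\end{lem}

\begin{proof}
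(1)~Multiplication by $t$ translates valuations and exponents.

(2)~The first claim is the ultrametric inequality, applied to each
coefficient. The other two follow from it, by writing $f=(f+g)-g$ and
$f-g=(f-\LT(f))-(g-\LT(g))$.

(3)~The valuations lie in $\frac1D\ZZ$ and are less than $N$. Take the
largest one, and then the least leading exponent.
\end{proof}

\subsection{Gröbner bases}

For an ideal $I$ of $A$, let $\LT(I)$ be the set of the leading terms of its
nonzero elements.

\begin{deftn}
A family $(h_1,\dots,h_s)$ of nonzero elements of $I$ is a \emph{Gröbner
basis} (GB) of $I$ if each element of $\LT(I)$ is divisible by some
$\LT(h_i)$.
\end{deftn}

When $R=K$, divisibility is the coordinatewise order on exponents. When
$R=\Kz$, it is the coordinatewise order on the pairs (valuation, exponent) in
$\frac1D\NN\times\NN^n$. Dickson's lemma~\cite{Di13} states that any infinite
sequence $(x_a)$ in $\NN^k$ satisfies $x_a\leq x_b$ coordinatewise for some
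$a<b$. Consequently, a subset of $T$ has finitely many minimal elements for
divisibility, up to units, and each of its elements is a multiple of one of
them. They form its \emph{skeleton}, denoted by $\Skel$. Lifting
$\Skel(\LT(I))$ to $I$ shows that a GB always exists.

\section{Algorithms}
\label{sec:algo}

Let $G=(h_1,\dots,h_s)$ be a family of nonzero elements of $A$, and let
$\langle G\rangle$ be the ideal it generates. A \emph{row} is a series $th_i$
with $t\in T$. Thus, for $f\neq0$, the term $\LT(f)$ is divisible by some
$\LT(h_i)$ if and only if $f\sim m$ for some row $m$.

\subsection{Division}

The division of $f\in A$ by $G$ \cite[Algorithm~1]{CVV19} starts from $f$ and
repeats the following step as long as the current series is nonzero.
\begin{quote}
If some row has the same leading term as the current series, subtract such a
row. Otherwise, move the leading term to the remainder.
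\end{quote}
The process may be infinite. However, the current series decreases strictly
by Lemma~\ref{lem:order}(2), so it enters any given $A_N$ after finitely many
steps by Lemma~\ref{lem:order}(3). At that moment, we have
\begin{equation}
\label{eq:div}
f\equiv m_1+\dots+m_k+\rho \pmod{A_N},
\qquad m_1,\dots,m_k,\rho\leq f,
\end{equation}
where the $m_l$ are rows and $\rho$ is the sum of the terms moved so far.

The moved terms also decrease strictly. If there are any, then their partial
sums, and the limit of these, are equivalent to the first one. Hence the
final remainder vanishes exactly when no term is ever moved. We then say that
$f$ \emph{reduces to zero}; in this case, \eqref{eq:div} holds with $\rho=0$
for every $N$. Our results hold however the rows are chosen during the
division.

\subsection{Buchberger's algorithm}

\subsubsection*{Pivots}

For $N\in\QQ$, consider the following condition on $G$.
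\begin{quote}
$(C_N)$\quad Whenever two rows $m$ and $m'$ have the same leading term,
$m-m'$ is congruent modulo $A_N$ to a finite sum of rows $<m$.
\end{quote}

\begin{prop}
\label{prop:pivots}
Assume $(C_N)$. Then every $f\in\langle G\rangle+A_N$ with $\val(f)<N$ is
equivalent to a row.
\end{prop}

\begin{proof}
Group the rows by leading exponent. In each group, choose a \emph{pivot}
whose leading coefficient divides all the others in $R$: any row will do if
$R=K$, and any row of least valuation if $R=\Kz$. Let $W$ be the sum of $A_N$
and of the $R$-module spanned by the pivots. It is an additive group.

We claim that $W$ contains every row. If not, Lemma~\ref{lem:order}(3)
provides a smallest row $m\notin W$. Let $p$ be the pivot of its group, and
let $c\in R$ be such that the row $cp$ has the same leading term as $m$. All
rows $<m$ lie in $W$, so $m-cp\in W$ by $(C_N)$. Since $cp\in W$, we get
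$m\in W$, a contradiction.

For $q\in A$, all but finitely many terms $t$ of $q$ satisfy
$\val(t)+\val(h_i)\geq N$, so $qh_i$ is a finite sum of rows modulo $A_N$.
Therefore $f\in W$, that is
\[ f+\varepsilon=c_1p_1+\dots+c_kp_k \]
with $\varepsilon\in A_N$, distinct pivots $p_l$ and nonzero $c_l\in R$. We
apply Lemma~\ref{lem:order}(2) to both sides. The left one is equivalent to
$f$, because $\varepsilon<f$. The right one is equivalent to the greatest of
the rows $c_lp_l$, because their leading exponents are distinct.
\end{proof}

\subsubsection*{Buchberger's criterion}

We now take $\br=0$, as in \cite[Theorem~3.7]{CVV19}. If $\LT(f)=a\X^\bi$ and
$\LT(g)=b\X^\bj$, put $d=\pi^{\min(\val(a),\val(b))}\X^{\inf(\bi,\bj)}$ and
$\ell=\LT(f)\LT(g)/d$. The \emph{S-polynomial} of $f$ and $g$ is
\begin{equation}
\label{eq:S}
S(f,g)=\frac{\ell}{\LT(f)}\,f-\frac{\ell}{\LT(g)}\,g.
\end{equation}
The term $\ell$ has valuation $\max(\val(a),\val(b))$ and exponent
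$\sup(\bi,\bj)$, so it divides every common multiple of $\LT(f)$ and
$\LT(g)$. Apply this to $f=h_i$ and $g=h_j$. If two rows $m=uh_i$ and
$m'=vh_j$ have the same leading term, then this term is $t\ell$ for some
$t\in T$, and
\begin{equation}
\label{eq:tS}
m-m'=t\cdot S(h_i,h_j).
\end{equation}

\begin{theo}
\label{theo:criterion}
Let $A$ be $K\{\X\}$ or $K\{\X\}^\circ$. The family $G=(h_1,\dots,h_s)$ is a
GB of $\langle G\rangle$ if and only if $S(h_i,h_j)$ reduces to zero for all
$i\neq j$.
\end{theo}

\begin{proof}
Suppose that $G$ is a GB. The division of $S(h_i,h_j)$ starts in
$\langle G\rangle$. As long as the current series is a nonzero element of
$\langle G\rangle$, some row has the same leading term, and subtracting it
keeps us in $\langle G\rangle$. So no term is ever moved.

Conversely, suppose that the S-polynomials reduce to zero. Fix $N$, and let
$m,m',t$ be as in~\eqref{eq:tS}. If $i=j$, then $m=m'$. Otherwise, write
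\eqref{eq:div} for $S(h_i,h_j)$ at precision $N-\val(t)$ and multiply by $t$.
This gives
\[ m-m'\equiv tm_1+\dots+tm_k \pmod{A_N},
\qquad tm_l\leq m-m'<m. \]
Thus $(C_N)$ holds for every $N$. Given a nonzero $f\in\langle G\rangle$, we
conclude by Proposition~\ref{prop:pivots} with any $N>\val(f)$.
\end{proof}

\begin{ex}
In $K\{X\}^\circ$, take $h_1=X^2-\pi$, $h_2=\pi X$ and $h_3=\pi^2$. Then
$S(h_1,h_2)=-h_3$, $S(h_1,h_3)=-\pi h_3$ and $S(h_2,h_3)=0$, so this family
is a GB. One may choose as pivots $h_3,h_2,h_1,Xh_1,X^2h_1,\dots$ The row
$Xh_2$ has pivot $h_1$, and the induction step for it reads
$Xh_2=\pi h_1+h_3$.
\end{ex}

\subsubsection*{Finite precision}

Let $A=K\{\X\}^\circ$ and let $N$ be a positive integer, so that $A_N$ is the
ideal $\pi^NA$. At precision $O(\pi^N)$, Buchberger's algorithm
\cite[Algorithm~2]{CVV19} runs as follows.
\begin{quote}
Let $G$ be the list of the inputs which are not in $A_N$. For each pair of
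elements of $G$ not yet treated, divide its S-polynomial by $G$ until the
current series lies in $A_N$, and append $\rho$ to $G$ if $\rho\neq0$. Return
$G$ when no pair is left.
\end{quote}
As in \cite[Remark~3.2]{CVV19}, the multipliers used in the division are
exact terms, chosen so that the leading terms agree modulo $\pi^N$. Once
representatives of the elements of $G$ are fixed, this amounts to altering
the current series by elements of $A_N$ between exact steps. Such an
alteration replaces a series outside $A_N$ by an equivalent one, so the
division still stops and \eqref{eq:div} still holds. The leading term of an
appended series is divisible by none of the earlier ones. Hence the whole
algorithm stops, by Dickson's lemma.

\begin{theo}
\label{theo:prec}
Let $I=\langle f_1,\dots,f_e\rangle\subset K\{\X\}^\circ$, and assume that
all the elements of $\Skel(\LT(I))$ have valuation less than $N$. Let
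$G=(g_1,\dots,g_s)$ be the output of Buchberger's algorithm on the inputs
$f_i+O(\pi^N)$. Then:

\noindent
(1)~every $g_i$ is known modulo $\pi^N$;

\noindent
(2)~$I$ has a GB $(\hat g_1,\dots,\hat g_s)$ with
$\hat g_i\equiv g_i\pmod{\pi^N}$ for all $i$.
\end{theo}

\begin{proof}
(1)~A division step loses no precision, because its multiplier is exact and
integral. Consider now $S(f,g)=(\LT(g)f-\LT(f)g)/d$ with $f,g\notin A_N$.
Changing $f$ and $g$ modulo $A_N$ leaves $d$ fixed and changes the numerator
by a series of valuation at least $N+\val(d)$. So $S(f,g)$ is known modulo
$A_N$ as well.

(2)~By~\eqref{eq:div}, the equality $\langle G\rangle+A_N=I+A_N$ persists
throughout the algorithm. In particular, each $g_i$ is congruent to some
$\hat g_i\in I$, and $\hat g_i\sim g_i$ since $g_i\notin A_N$. Every nonzero
remainder $\rho$ is a row of the final family $G$. By~\eqref{eq:div} again,
$S(g_i,g_j)$ is therefore congruent to a finite sum of rows
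$\leq S(g_i,g_j)$. As $tA_N\subset A_N$ for all $t\in T$, Eq.~\eqref{eq:tS}
yields $(C_N)$. By Proposition~\ref{prop:pivots}, each element of
$\Skel(\LT(I))$, and thus each element of $\LT(I)$, is divisible by some
$\LT(\hat g_i)$.
\end{proof}

\subsubsection*{General log-radii}

Proposition~\ref{prop:pivots} holds for all $\br\in\QQ^n$. In
Theorem~\ref{theo:criterion}, the assumption $\br=0$ only served to produce
the term $\ell$. In general, let $\ell$ run through the skeleton of the set
of common multiples of $\LT(h_i)$ and $\LT(h_j)$, and attach one S-polynomial
to each $\ell$ by~\eqref{eq:S}. This device is used for monomial subrings of
power series rings in~\cite[\S3]{HJ23}. Eq.~\eqref{eq:tS} then holds for one
of these S-polynomials, so Theorem~\ref{theo:criterion} and its proof carry
over. There is one S-polynomial per pair over $K\{\X;\br\}$, and there are
finitely many over $K\{\X;\br\}^\circ$. No extension of $K$ is needed.

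\begin{rem}
Because the induction follows a single row, it also adapts to a complete
field with a nondiscrete real valuation, such as $\mathbb C_p$, where
Lemma~\ref{lem:order}(3) fails. Take $\br=0$ and define $S(h_i,h_j)$
by~\eqref{eq:S} with any least common multiple $\ell_{ij}$. Assume that
$S(h_i,h_j)=\sum_k q_{ijk}h_k$ with $q_{ijk}\in A$ and $uh_k<\ell_{ij}$ for
every term $u$ of $q_{ijk}$. Then $G$ is a GB of $\langle G\rangle$.

Indeed, pivots still exist: in each group, take a row of least valuation
among the finitely many of the form $\X^\bi h_i$. The numbers
$\val(uh_k)-\val(\ell_{ij})$ are nonnegative and only finitely many lie below
any bound, so the nonzero ones are at least some $\delta>0$. Fix $N$ and
define $W$ as before. If a row $m$ is outside $W$, then so is
$m-cp=tS(h_i,h_j)$, and hence so is one of the rows $tuh_k<m$. Iterating, we
get a strictly decreasing sequence of rows whose valuations stay below $N$
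and increase by $0$ or by at least $\delta$ at each step. These valuations
are eventually constant, which is impossible since $\leq_\omega$ is a
well-order. So $W$ contains every row, and the last paragraph of the proof of
Proposition~\ref{prop:pivots} applies unchanged.
\end{rem}

\end{document}
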